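\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp resolvent bounds]
{Sharp resolvent bounds for contractions of
finite-dimensional Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A60, 47A10, 30J10, 41A60}

\keywords{Resolvent; contraction; Davies--Simon inequality;
Sch\"affer's problem; Blaschke product; stationary phase}

\begin{abstract}
Let $T$ be a contraction of an $n$-dimensional complex Banach space.
The asymptotically best constants in two bounds for the resolvent
$(\zeta-T)^{-1}$ are determined. For $|\zeta|\geq1$, the best constant in
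$\|(\zeta-T)^{-1}\|\leq K_n/\dist(\zeta,\spec T)$ is
$K_n=2n+O(n^{1/3})$. The earlier bounds for $K_n/n$ were about $1.27$
from below (Davies and Simon) and $3.79$ from above (Szehr and Zarouf).
An asymptotic formula is also proved for each prescribed spectrum.
For fixed $|\zeta|<1$, the best constant in the resolvent form of
Sch\"affer's inequality, which was asked for by Szehr and Zarouf, is
asymptotic to $c(|\zeta|)\sqrt n$ with an explicit function $c$.
The case $\zeta=0$, where $c(0)=\sqrt e$, is due to Houache, Szehr and
Zarouf. The proofs use oscillatory integrals attached to Blaschke
products, a localized Jensen formula, and an almost orthogonality
estimate.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of matrix analysis is to bound the resolvent of a matrix
in terms of its norm and its eigenvalues (cf. Nikolski \cite{Nik} and
Davies and Simon \cite{DS}). For a normal matrix in the Euclidean norm,
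the norm of the resolvent is the reciprocal of the distance to the
spectrum. For a general matrix, or for a general norm on $\mathbb C^n$,
one loses a factor which grows with the dimension.

The size of this factor decides how well an approximate eigenvector
locates an eigenvalue. Davies and Simon \cite{DS} needed such information
to study zeros of random orthogonal polynomials. For a contraction $T$ of
an $n$-dimensional Hilbert space and $|\zeta|\geq1$, they proved the
optimal inequality
\begin{equation}\label{DSineq}
\|(\zeta-T)^{-1}\|\leq\frac{\cot(\pi/4n)}{\dist(\zeta,\spec T)}.
\end{equation}
They also began the study of the same problem for power bounded matrices,
which are the matrices that are contractions for some norm. Here Hilbert
space methods no longer apply.

We will find the asymptotically best constants for arbitrary norms, both
for $|\zeta|\geq1$ and for $|\zeta|<1$. By an {\it $n$-dimensional
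contraction} we mean a linear map $T$ of $\mathbb C^n$, together with a
norm on $\mathbb C^n$, such that $\|T\|\leq1$ in the induced operator norm.

\begin{theorem}\label{thmK}
Let $K_n$ be the least constant such that
\[
\|(\zeta-T)^{-1}\|\leq\frac{K_n}{\dist(\zeta,\spec T)}
\]
for all $n$-dimensional contractions $T$ and all $\zeta\notin\spec T$ with
$|\zeta|\geq1$. Then
\[
K_n=2n+O(n^{1/3}).
\]
\end{theorem}

Write $d=\dist(\zeta,\spec T)$. For $|\zeta|=1$, the bound in \cite{DS} was
$O\big((n/d)^{3/2}\big)$. Zarouf \cite{Zar} proved $K_n\ll n^{3/2}$, and
Szehr \cite{Sze} proved $K_n\ll n$. The best upper bound known to us is
$K_n\leq\frac32\sqrt{e^2-1}\,n$, by Szehr and Zarouf \cite{SZ}. The
optimality of \eqref{DSineq} gives $K_n\geq(4/\pi+o(1))n$. Theorem
\ref{thmK} closes this gap. It shows that the worst Banach space loses,
asymptotically, a factor of exactly $\pi/2$ against Hilbert space.

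We deduce Theorem \ref{thmK} from a formula which holds for every spectrum.

\begin{theorem}\label{thmL}
Let $|\lambda_1|,\dots,|\lambda_n|\leq1$, let $\zeta=e^{i\theta_0}$, and
suppose that $d=\min_j|\zeta-\lambda_j|>0$. For $\theta$ near $\theta_0$ put
\begin{equation}\label{Ldef}
L(\theta)=\sum_{j}\frac{1-|\lambda_j|^2}{|e^{i\theta}-\lambda_j|^2}.
\end{equation}
Then, with an absolute implied constant,
\[
\sup_T\|(\zeta-T)^{-1}\|
=L(\theta_0)+O\Big(|L'(\theta_0)|^{1/2}+\frac{n^{1/3}}d\Big),
\]
where $T$ runs over the $n$-dimensional contractions with eigenvalues
$\lambda_1,\dots,\lambda_n$, counted with multiplicity.
\end{theorem}

The error term is always $O(\sqrt n/d)$. It is $O(n^{1/3}/d)$ if $\zeta=1$
and the eigenvalues are those of a real matrix, since $L$ is then even.
In terms of approximate eigenvectors, Theorem \ref{thmK} reads as follows.

\begin{cor}
Let $T$ be an $n$-dimensional contraction and $|\zeta|\geq1$. If
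$\|Tv-\zeta v\|\leq\delta$ for a unit vector $v$, then $T$ has an eigenvalue
within $(2n+O(n^{1/3}))\delta$ of $\zeta$. The coefficient $2$ cannot be
lowered.
\end{cor}

Inside the unit disc the resolvent may be exponentially large in $n$, and
it is normalized by a determinant. For $|\zeta|<1$ let
$b_\zeta(z)=(z-\zeta)/(1-\bar\zeta z)$ and
\[
S_n(\zeta)=\sup_T\,|\det b_\zeta(T)|\,\|(\zeta-T)^{-1}\|,
\]
where $T$ runs over the $n$-dimensional contractions with
$\zeta\notin\spec T$. The problem of finding $S_n(\zeta)$ was posed in
\cite{SZ}, where it was shown that $S_n(\zeta)\gg_\zeta\sqrt n$.

\begin{theorem}\label{thmS}
For fixed $\zeta$ with $|\zeta|=r<1$ we have $S_n(\zeta)\sim c(r)\sqrt n$ as
$n\to\infty$, where $c(r)>0$ is given by
\begin{equation}\label{cdef}
c(r)^2=\frac1{1-r^2}\exp\Big(\frac1\pi\int_0^\pi
\frac{1-r^2}{1-2r\cos\theta+r^2}\,\log\frac\pi\theta\,d\theta\Big).
\end{equation}
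\end{theorem}

The case $\zeta=0$ is Sch\"affer's problem. Sch\"affer \cite{Sch} proved
$S_n(0)\leq\sqrt{en}$ and conjectured that $S_n(0)$ is bounded. This was
disproved by Gluskin, Meyer and Pajor \cite{GMP}, and Queff\'elec
\cite{Que} found the true order $\sqrt n$. Recently Houache, Szehr and
Zarouf \cite{HSZ} proved that $S_n(0)\sim\sqrt{en}$. To our knowledge the
constant was not known for any $\zeta\ne0$. Expanding the Poisson kernel
gives
\[
c(r)^2=\frac e{1-r^2}\exp\Big(\frac2\pi\sum_{k\geq1}
\frac{r^k}k\int_0^{k\pi}\frac{\sin t}t\,dt\Big),
\]
so $c(|\zeta|)$ is not differentiable at $\zeta=0$. At the other end,
$c(r)\sim\sqrt{\pi/2}\,(1-r)^{-1}$ as $r\to1$.

A matrix with $M=\sup_{k\geq0}\|T^k\|<\infty$ is a contraction for the norm
$\sup_k\|T^kv\|$, which lies between $\|v\|$ and $M\|v\|$. This gives the
following consequence.

\begin{cor}
Let $T$ be an $n\times n$ matrix with $\|T^k\|\leq M$ for all $k\geq0$, in
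some induced norm, and let $\zeta\notin\spec T$. Then
\begin{align*}
\dist(\zeta,\spec T)\,\|(\zeta-T)^{-1}\|
&\leq\big(2n+O(n^{1/3})\big)M&&\text{for }|\zeta|\geq1,\\
|\det b_\zeta(T)|\,\|(\zeta-T)^{-1}\|
&\leq\big(c(|\zeta|)+o(1)\big)\sqrt n\,M&&\text{for fixed }|\zeta|<1.
\end{align*}
\end{cor}

Our results are asymptotic. We do not find the exact value of $K_n$, and
we give no rate of convergence in Theorem \ref{thmS}.

The proofs start from the known translation of these problems into function
theory (\cite{GMP}, \cite{Nik}, \cite{SZ}). For Theorem \ref{thmL} we write
smoothed partial sums of the Taylor coefficients of a Blaschke product as
oscillatory integrals, and show that they pass from $0$ to $1$ in a short
window around $L(\theta_0)$. For the lower bound in Theorem \ref{thmS} we
follow the scheme of \cite{SZ} and \cite{HSZ}. One multiplies a Blaschke
product by a polynomial which removes the degenerate stationary points, and
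estimates the coefficients by stationary phase. The zeros are found, as in
\cite{HSZ}, by discretizing a suitable distribution. The new point is that
the arcs of the circle must be assigned to blocks of coefficients in the
order of their harmonic measure. This ordering produces the factor
$\log(\pi/\theta)$ in \eqref{cdef}. For the upper bound, we replace the
usual dilation by a single radius (\cite{Nik}, \cite{Sze}) with a different
radius on each arc, and we combine the arcs by almost orthogonality.

Throughout, $d\mu=d\theta/2\pi$, and
$P_a(\theta)=(1-|a|^2)/|e^{i\theta}-a|^2$ is the Poisson kernel at a point
$a$ of the open unit disc. We write $A\ll B$ for $A=O(B)$.

\section{Oscillatory integrals}

We use two classical estimates. The first is van der Corput's second
derivative test.

\begin{prop}[{\cite[Chapter VIII, \S1.2]{Ste}}]\label{vdC}
Let $\phi$ and $a$ be smooth on a compact interval $I$, with $\phi$ real and
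$|\phi''|\geq\kappa>0$. Then, with an absolute implied constant,
\[
\int_Ia(\theta)e^{i\phi(\theta)}\,d\theta
\ll\kappa^{-1/2}\Big(\sup_I|a|+\int_I|a'|\Big).
\]
\end{prop}

The second is the stationary phase formula with a parameter.

\begin{prop}[{\cite[Theorems 7.7.1 and 7.7.6]{Hor}}]\label{SP}
Let $\phi$ be real and smooth on an open interval $I$, with $\phi''\neq0$ on
$I$, and let $a\in C_c^\infty(I)$. Then for $N\geq1$, uniformly in
$t\in\mathbb R$,
\[
\Big|\int_Ia(\theta)e^{iN(\phi(\theta)-t\theta)}\,d\theta\Big|
=\Big(\frac{2\pi}{N|\phi''(\theta_t)|}\Big)^{1/2}|a(\theta_t)|
+O_{\phi,a}(N^{-1}).
\]
Here $\theta_t$ is the solution of $\phi'(\theta_t)=t$ in $I$, and the main
term is omitted if there is none.
\end{prop}

If $B$ is a Blaschke product with zeros $a_1,\dots,a_D$, then
$B(e^{i\theta})=e^{i\Phi(\theta)}$ with $\Phi'=\sum_iP_{a_i}$. The next lemma
bounds the coefficients of high powers of $B$. It will be used in
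Section \ref{secinside}.

\begin{lemma}\label{lempowers}
Let $B$ be as above and $\tau=D^{-1}\sum_iP_{a_i}$. Suppose that $\tau'$ has
only simple zeros, and let $Q$ be a polynomial with $Q(e^{i\theta})=0$ at each
of them. Put
\[
A=\sup_{t}\sum_{\substack{\theta\bmod2\pi\\ \tau(\theta)=t,\ \tau'(\theta)\ne0}}
\frac{|Q(e^{i\theta})|}{\sqrt{2\pi|\tau'(\theta)|}}.
\]
As $N\to\infty$ through multiples of $D$, the largest modulus of a Taylor
coefficient of $QB^{N/D}$ is at most $(A+o(1))N^{-1/2}$.
\end{lemma}

\begin{proof}
With $\phi=\Phi/D$, so that $\phi'=\tau$, the $k$th coefficient is
\begin{equation}\label{coefint}
\int Q(e^{i\theta})e^{i(N\phi(\theta)-k\theta)}\,d\mu.
\end{equation}
Let $\eta>0$ be small. Take a smooth function $0\leq\omega\leq1$ on the
circle, with $\omega'\ll1/\eta$, which equals $1$ within $\eta$ of the zeros
of $\tau'$ and vanishes at distance more than $2\eta$ from them.

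Consider an interval on which the distance to such a zero lies between $y$
and $2y$, where $y\leq\eta$. There $|\tau'|\gg y$, while the supremum and the
variation of $\omega Q$ are $O(y)$. By Proposition \ref{vdC}, the
contribution of $\omega Q$ to \eqref{coefint} on this interval is
$O(\sqrt{y/N})$. Summing over dyadic $y$ gives $O(\sqrt{\eta/N})$, uniformly
in $k$.

The function $(1-\omega)Q$ is a finite sum of smooth functions, each with
compact support between two consecutive zeros of $\tau'$. By Proposition
\ref{SP} with $t=k/N$, its contribution has modulus at most
$AN^{-1/2}+O_\eta(N^{-1})$. Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

In Section \ref{seccircle} we need an estimate which is uniform in the
zeros. Let $n\geq2$ and $0<d\leq2$. Suppose we are given at most $n$ points
$\lambda_j$ with
\begin{equation}\label{hyp}
|1-\lambda_j|\geq d/2,\qquad|\lambda_j|\leq1-d/n^3.
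\end{equation}
Define $L(\theta)$ by \eqref{Ldef}, and put
\begin{equation}\label{Bdef}
B(z)=\prod_j\frac{1-\bar\lambda_j}{1-\lambda_j}\cdot
\frac{z-\lambda_j}{1-\bar\lambda_jz}=\sum_{k\geq0}\beta_kz^k,
\end{equation}
\begin{equation}\label{sigmadef}
L_0=L(0),\qquad\sigma=|L'(0)|^{1/2}+n^{1/3}/d.
\end{equation}
Thus $B(1)=1$ and $\sigma\geq1/2$.

\begin{lemma}\label{lemstep}
Let $F$ be a function on $\mathbb R$ with $F'\in C_c^\infty(\mathbb R)$. Let
$0<\eta\leq1$ and $H=\sigma/\eta$. Then for all real $t$,
\begin{equation}\label{step}
\sum_{k\geq0}\beta_kF\Big(\frac{t-k}H\Big)
=F\Big(\frac{t-L_0}H\Big)
+O\Big(\eta^2\Big(1+\frac{|t-L_0|}H\Big)^{-3}\Big),
\end{equation}
where the implied constant depends only on $F$.
\end{lemma}

\begin{proof}
Write $B(e^{i\theta})=e^{i\Phi(\theta)}$ for $\theta\in\mathbb R$, with
$\Phi(0)=0$ and
\[
\Phi'(\theta)=L(\theta)=\sum_j\Re\frac{e^{i\theta}+\lambda_j}{e^{i\theta}-\lambda_j}.
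\]
By \eqref{hyp}, for $l=3,4$ we have
\begin{equation}\label{Phibounds}
\Phi^{(l)}(\theta)\ll nd^{-l}\quad(|\theta|\leq d/4),\qquad
\Phi^{(l)}(\theta)\ll n^{1+3l}d^{-l}\quad(\theta\in\mathbb R).
\end{equation}
Let $F'(v)=\int f(\xi)e^{i\xi v}\,d\xi$, where $f$ is a Schwartz function.
The $\beta_k$ decay exponentially and have sum $1$. Hence the difference
between the left side of \eqref{step} and the main term is
\begin{equation}\label{stepint}
\int_{\mathbb R}f(\xi)\,\frac{e^{i\psi(\xi)}-1}{i\xi}\,
e^{i\xi(t-L_0)/H}\,d\xi,
\qquad
\psi(\xi)=\Phi\Big(-\frac\xi H\Big)+\frac{L_0\xi}H.
\end{equation}

We have $\psi(0)=\psi'(0)=0$ and $|\psi''(0)|=|L'(0)|/H^2\leq\eta^2$. Also
$dH\geq n^{1/3}/\eta\geq1$. Let $l=3$ or $4$. For $|\xi|\leq dH/4$, the first
bound in \eqref{Phibounds} gives $\psi^{(l)}\ll n(dH)^{-3}\leq\eta^3$. For
$|\xi|>dH/4$ we have $n\ll|\xi|^3$, and the second bound gives
$\psi^{(l)}\ll\eta^3n^{12}\ll\eta^3|\xi|^{36}$. Integrating from $0$, we see
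that the derivatives of $g=e^{i\psi}-1$ of orders $1$ to $4$ are
$O(\eta^2(1+|\xi|)^C)$ on $\mathbb R$, with $C$ absolute. The same bound then
holds for $g(\xi)/\xi=\int_0^1g'(s\xi)\,ds$ and for its first three
derivatives. We estimate \eqref{stepint} trivially if $|t-L_0|\leq H$, and
after three integrations by parts otherwise. This proves \eqref{step}.
\end{proof}

\section{Background on contractions and rational functions}

We recall the passage from matrices to functions (cf. \cite{GMP},
\cite{Nik} and \cite{SZ}), in the form that we need. Given
$\lambda_1,\dots,\lambda_n$ in the open unit disc, let
\[
p(z)=\prod_{j=1}^n(1-\lambda_jz),\qquad
X=\{q/p:\ q\in\mathbb C[z],\ \deg q\leq n-1\}.
\]
We identify $x\in X$ with its sequence of Taylor coefficients
$(x_k)_{k\geq0}$, and we put $\|x\|_X=\sup_k|x_k|$. For $x=q/p$ let
$q^\#(z)=z^{n-1}q(1/z)$.

\begin{lemma}\label{lemmodel}
Let $\zeta\neq\lambda_1,\dots,\lambda_n$. Then
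\[
\sup_T\|(\zeta-T)^{-1}\|
=\sup\Big\{\frac{|q^\#(\zeta)|}{\prod_j|\zeta-\lambda_j|}:\
q/p\in X,\ \|q/p\|_X\leq1\Big\},
\]
where $T$ runs over the $n$-dimensional contractions with eigenvalues
$\lambda_1,\dots,\lambda_n$.
\end{lemma}

\begin{proof}
Let $v$ be a vector and $\ell$ a linear functional, both of norm at most $1$.
By Cramer's rule,
\[
x(z)=\sum_{k\geq0}\ell(T^kv)z^k=\ell\big((1-zT)^{-1}v\big)
\]
is an element $q/p$ of $X$, and clearly $\|x\|_X\leq1$. Moreover, as rational
functions of $\zeta$,
\begin{equation}\label{matrixcoef}
\ell\big((\zeta-T)^{-1}v\big)=\zeta^{-1}x(1/\zeta)
=\frac{q^\#(\zeta)}{\prod_j(\zeta-\lambda_j)}.
\end{equation}
This gives one inequality. For the other, note that $X$ is the space of
solutions of the linear recurrence with characteristic polynomial
$\prod_j(z-\lambda_j)$. The backward shift $(x_k)\mapsto(x_{k+1})$ is
therefore a contraction of $X$ with eigenvalues $\lambda_j$. Take it for $T$,
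take any $x$ in the unit ball for $v$, and let $\ell$ be the constant
coefficient.
\end{proof}

For $\zeta=1$ the quantity \eqref{matrixcoef} is $x(1)=\sum_kx_k$. For
$\zeta=r\in[0,1)$, multiplication by $|\det b_r(T)|$ turns its modulus into
$|y(r)|$, where
\begin{equation}\label{ydef}
y(z)=\frac{q^\#(z)}{\prod_j(1-\bar\lambda_jz)}.
\end{equation}
We claim that
\begin{equation}\label{Sfunction}
S_n(\zeta)=\sup|y(r)|\qquad(|\zeta|=r<1),
\end{equation}
the supremum being over all $\lambda_j$ in the open disc and all
$\|x\|_X\leq1$. Indeed, multiplying $T$ by a unimodular scalar shows that
$S_n(\zeta)=S_n(r)$. Replacing $T$ by $\rho T$ with $\rho\uparrow1$ shows
that eigenvalues on the circle may be excluded. Finally, the restriction
$\lambda_j\neq r$ may be dropped, because for fixed $q$ both $y(r)$ and
$\|q/p\|_X$ depend continuously on the $\lambda_j$.

The function $y$ is holomorphic on the closed disc, and
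$|y(e^{i\theta})|=|x(e^{-i\theta})|$. Since $P_r$ is even, the
Poisson--Jensen formula gives, for $x\ne0$,
\begin{equation}\label{PJ}
\log|y(r)|\leq\int P_r(\theta)\log|x(e^{i\theta})|\,d\mu.
\end{equation}
Equality holds if $q$ has degree exactly $n-1$ and all its zeros lie in the
closed disc, for then $y$ has no zeros in the open disc.

The following lemma is a localized form of Jensen's formula. What matters is
that one function $\tau_x$ serves for all weights $\psi$.

\begin{lemma}\label{lemJensen}
For each $x\in X$, $x\neq0$, there is a continuous function $\tau_x\geq0$ on
the circle, with $\int\tau_x\,d\mu\leq n$, such that for all continuous
$\psi\geq0$ and all $\delta>0$,
\[
\int\psi\log|x(e^{i\theta})|\,d\mu
\leq\int\psi\log|x(e^{-\delta+i\theta})|\,d\mu
+\delta\int\psi\tau_x\,d\mu+n\delta\,\Omega_\psi(\delta).
\]
Here $\Omega_\psi$ is the modulus of continuity, on the closed disc, of the
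harmonic extension $\Psi$ of $\psi$.
\end{lemma}

\begin{proof}
Let $\alpha$ run over the zeros of $q$, with multiplicity, and put
\[
\tau_x=\frac12\sum_{|\alpha|<1}P_\alpha+\frac12\sum_{j=1}^nP_{\bar\lambda_j}.
\]
Let $z=\rho e^{i\theta}$, where $e^{-\delta}\leq\rho\leq1$ and $\rho$ is not
the modulus of a zero. Then
\[
\Re\frac z{z-\alpha}=\frac12+\frac{\rho^2-|\alpha|^2}{2|z-\alpha|^2},
\qquad
\Re\frac{\lambda_jz}{1-\lambda_jz}
=-\frac12+\frac12P_{\rho\bar\lambda_j}(\theta).
\]
The sum of all these terms is $\Re(zx'(z)/x(z))$. The constants have a
negative sum, since $\deg q<n$. We discard them, together with the negative
terms which come from $|\alpha|>\rho$, and obtain
\begin{align*}
\rho\frac d{d\rho}\int\psi\log|x(\rho e^{i\theta})|\,d\mu
&\leq\frac12\sum_{|\alpha|<\rho}\Psi(\alpha/\rho)
+\frac12\sum_j\Psi(\rho\bar\lambda_j)\\
&\leq\int\psi\tau_x\,d\mu+n\,\Omega_\psi(\delta).
\end{align*}
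In the last step each point was moved by at most $1-\rho\leq\delta$. The
integral on the left is a continuous function of $\rho$, also at the finitely
many excluded radii. Integration against $d\rho/\rho$ finishes the proof.
\end{proof}

\section{Estimates for points on the unit circle}\label{seccircle}

In this section we prove Theorems \ref{thmL} and \ref{thmK}. After a rotation
we may take $\zeta=1$ in Theorem \ref{thmL}. With the notation
\eqref{sigmadef}, we must show that the supremum is $L_0+O(\sigma)$. In doing
so we use $n$ only as an upper bound for the number of eigenvalues, and so we
may assume that $n$ exceeds a large absolute constant. Fix a smooth function
$0\leq F\leq1$ which vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$.

We begin with the upper bound, and first assume \eqref{hyp}. With $B$ as in
\eqref{Bdef}, put
\[
h(z)=\sum_{m\geq0}h_mz^m
=\frac1{1-z}-B(z)\sum_{m\geq0}F\Big(\frac m\sigma\Big)z^m.
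\]
Lemma \ref{lemstep} with $\eta=1$ gives
\[
h_m=1-\sum_{k\geq0}\beta_kF\Big(\frac{m-k}\sigma\Big)
=1-F\Big(\frac{m-L_0}\sigma\Big)
+O\Big(\Big(1+\frac{|m-L_0|}\sigma\Big)^{-3}\Big).
\]
Now $(1-z)h(z)=1-B(z)g(z)$ with a polynomial $g$, and $B(T)=0$ by the
Cayley--Hamilton theorem. Hence $h(T)=(1-T)^{-1}$, and
\begin{equation}\label{upperhyp}
\|(1-T)^{-1}\|\leq\sum_{m\geq0}|h_m|\leq L_0+O(\sigma).
\end{equation}

For a general contraction $T$ with $\dist(1,\spec T)=d$, let $\rho=1-d/n^3$.
The eigenvalues of $\rho T$ satisfy \eqref{hyp}. Replacing each $\lambda_j$
by $\rho\lambda_j$ changes $L(0)$ by $O(n(1-\rho)d^{-2})=O(d^{-1})$, and it
changes $L'(0)$ by $O(n(1-\rho)d^{-3})=O(d^{-2})$. So \eqref{upperhyp} gives
\[
R:=\|(1-\rho T)^{-1}\|\leq L_0+O(\sigma)\ll n/d.
\]
In particular $(1-\rho)R\ll n^{-2}$. Since $1-T=(1-\rho T)-(1-\rho)T$, a
Neumann series yields
\[
\|(1-T)^{-1}\|\leq\frac R{1-(1-\rho)R}\leq L_0+O(\sigma).
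\]

We turn to the lower bound. The eigenvalues with $|\lambda_j|>1-d/n^3$
contribute $O(d^{-1})$ to $L(0)$ and $O(d^{-2})$ to $L'(0)$, in total. We
discard them. They can be restored at the end by forming an $\ell^\infty$
direct sum with scalars, which does not decrease the norm of the resolvent.
If no eigenvalue remains, then $L_0\ll\sigma$ and there is nothing to prove.
Thus we may assume \eqref{hyp}. By Lemma \ref{lemmodel}, it is enough to find
$x\in X$ with
\begin{equation}\label{goal}
\sup_m|x_m|\leq1,\qquad\sum_{m\geq0}x_m=L_0+O(\sigma).
\end{equation}

Let $H=\sigma/\eta$, where $\eta$ is a small absolute constant to be chosen,
and put
\[
G(s)=\int_0^\infty F\Big(\frac sH-v\Big)\frac{2\,dv}{(1+v)^3}.
\]
Then $G(s)=0$ for $s\leq0$, and
\begin{equation}\label{Gbounds}
0\leq G(s)\leq1-\Big(1+\frac sH\Big)^{-2}\quad(s\geq0),
\qquad
G(s)\geq1-\frac{H^2}{s^2}\quad(s\geq H).
\end{equation}
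The slow approach of $G$ to $1$ will absorb the error term in \eqref{step}.
Define
\[
x_m=\sum_{k\geq0}\bar\beta_k\,G(k-m)=\sum_{l\geq1}G(l)\bar\beta_{m+l}
\qquad(m\geq0).
\]
The function $\sum_k\bar\beta_kz^k$ is a constant multiple of
$\prod_j(z-\bar\lambda_j)/p(z)$. Hence the sequence $(\bar\beta_{m+1})_{m\geq0}$
lies in $X$, and so do all its backward shifts. These decay exponentially in
norm, and therefore $x\in X$.

We apply Lemma \ref{lemstep} to the function $s\mapsto F(-s)$ at $t=m+vH$, and
integrate over $v$. Since
$\int_0^\infty(1+|a+v|)^{-3}(1+v)^{-3}\,dv\ll(1+|a|)^{-3}$ for real $a$, we get
\begin{equation}\label{xm}
\bar x_m=G(L_0-m)+O\Big(\eta^2\Big(1+\frac{|m-L_0|}H\Big)^{-3}\Big).
\end{equation}
Fix $\eta$ so small that the error term is at most $(1+|m-L_0|/H)^{-3}$ in
modulus. The upper bound in \eqref{Gbounds} then gives $|x_m|\leq1$ for
$m\leq L_0$. For $m>L_0$ the main term vanishes, and again $|x_m|\leq1$.
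Summing \eqref{xm} over $m$ and using both bounds in \eqref{Gbounds}, we obtain
$\sum_mx_m=L_0+O(H)$. This proves \eqref{goal}, and with it Theorem
\ref{thmL}.

We now deduce Theorem \ref{thmK}. Replacing $T$ by the contraction $T/\zeta$,
we may assume that $\zeta=1$. Put
\[
\nu_j=\frac d{1-\lambda_j},\qquad\Delta=\sum_{j=1}^n(1-\Re\nu_j).
\]
Since $|\nu_j|\leq1$, we have $(\Im\nu_j)^2\leq2(1-\Re\nu_j)$. Moreover
\[
0\leq\frac{1-|\lambda_j|^2}{|1-\lambda_j|^2}=\frac{2\Re\nu_j}d-1,
\qquad
L'(0)=\frac2d\sum_j\frac{1-|\lambda_j|^2}{|1-\lambda_j|^2}\,\Im\nu_j.
\]
It follows that $dL(0)\leq2n-2\Delta$ and
$d^2|L'(0)|\leq4\sum_j|\Im\nu_j|\leq4\sqrt{2n\Delta}$. By Theorem \ref{thmL}
and Young's inequality,
\[
d\,\|(1-T)^{-1}\|\leq2n-2\Delta+O\big((n\Delta)^{1/4}+n^{1/3}\big)
\leq2n+O(n^{1/3}).
\]
In the other direction, take $\lambda_1=\dots=\lambda_n=1-d$. Then
$dL(0)=n(2-d)$ and $L'(0)=0$. Letting $d\to0$ in Theorem \ref{thmL}, we get
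$K_n\geq2n-O(n^{1/3})$. Theorem \ref{thmK} follows.
\qed

\section{Points inside the disc}\label{secinside}

Fix $r\in[0,1)$. We write $P=P_r$, and $u(\theta)=|\theta|/\pi$ for
$|\theta|\leq\pi$. The function $P$ is smooth, positive, even, and
nonincreasing on $[0,\pi]$. Poisson's formula for $\log|1-rz|$ gives
$\int P\log P\,d\mu=-\log(1-r^2)$. Thus \eqref{cdef} says that
\begin{equation}\label{centropy}
\log c(r)^2=\int P\log\frac Pu\,d\mu.
\end{equation}
Let $0<\varepsilon<1/2$. All auxiliary functions below depend only on $r$ and
$\varepsilon$, unless $n$ appears in their definition.

We first prove the upper bound in Theorem \ref{thmS}. For $0<\theta\leq\pi$ put
\[
\gamma(\theta)=\int_\theta^\pi P(s)\frac{ds}s,\qquad
w(\theta)=\frac\theta\pi\,e^{\gamma(\theta)/P(\theta)}.
\]
The function $\gamma$ is a decreasing bijection from $(0,\pi]$ onto
$[0,\infty)$, and $\pi^{-1}\int_0^\pi\gamma\,d\theta=1$ by Fubini's theorem.
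From
\[
\log w(\theta)=\frac1{P(\theta)}\int_\theta^\pi\big(P(s)-P(\theta)\big)\frac{ds}s
\]
we see that $w$ extends to a positive, even, continuous function on the circle.
It satisfies
\begin{equation}\label{logw}
\int P\log w\,d\mu=1+\int P\log u\,d\mu.
\end{equation}
Define a decreasing function $W$ on $[0,\infty)$ by
$W(\gamma(\theta))=\theta/\pi$. Then $(\log W)'(\gamma(\theta))=-1/P(\theta)$.
Hence $\log W$ is convex, with bounded derivative, and it lies above its
tangent lines. Together with a change of variable, this gives
\begin{equation}\label{tangent}
w(\theta)e^{-t/P(\theta)}\leq W(t)\quad\text{for all $\theta$ and all $t\geq0$},
\qquad\int_0^\infty W(t)\,dt=1.
\end{equation}

Choose finitely many smooth real functions $\chi_j$ on the circle, with
$\sum_j\chi_j^2=1$, such that $\log w$ varies by at most $\varepsilon$ on the
support of each. Let $\theta_j$ be a point of the support of $\chi_j$ where $P$
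is largest, and put
\[
w_j=w(\theta_j),\qquad\delta_j=\frac1{2nP(\theta_j)}.
\]

\begin{lemma}\label{lemortho}
If $x(z)=\sum_{k\geq0}x_kz^k$ with $|x_k|\leq1$, then
\[
\sum_jw_j\int\chi_j^2\,|x(e^{-\delta_j+i\theta})|^2\,d\mu
\leq n+O_{r,\varepsilon}(1).
\]
\end{lemma}

\begin{proof}
Norms in this proof are those of $L^2(d\mu)$. The function
\[
Z(\theta)=\sum_{k\geq0}x_kW(k/n)^{1/2}e^{ik\theta}
\]
satisfies $\|Z\|^2\leq\sum_{k\geq0}W(k/n)\leq n+1$. Put
\[
f_j(t)=\big(w_je^{-t/P(\theta_j)}/W(t)\big)^{1/2}\quad(t\geq0),
\qquad f_j(t)=f_j(0)\quad(t<0).
\]
By \eqref{tangent} we have $0<f_j\leq1$. Since $(\log W)'$ is bounded, $f_j$ is
Lipschitz on $\mathbb R$. Let $M_j$ be the operator which multiplies the $k$th
Fourier coefficient by $f_j(k/n)$. Then $\|M_j\|\leq1$ and
\[
M_jZ(\theta)=w_j^{1/2}x(e^{-\delta_j+i\theta}).
\]
The commutator of $M_j$ with multiplication by $e^{im\theta}$ has norm
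$O(|m|/n)$. As $\chi_j$ is smooth, the commutator of $M_j$ with multiplication
by $\chi_j$ has norm $O(1/n)$. Therefore
\[
\|\chi_jM_jZ\|\leq\|\chi_jZ\|+O(\|Z\|/n).
\]
We square this and sum over $j$, using $\sum_j\|\chi_jZ\|^2=\|Z\|^2$.
\end{proof}

Now let $x\in X$ with $0<\|x\|_X\leq1$. Apply Lemma \ref{lemJensen} with
$\psi=P\chi_j^2$ and $\delta=\delta_j$, multiply by $2$, and sum over $j$. By
the choice of $\theta_j$,
\[
\sum_j2\delta_j\int P\chi_j^2\tau_x\,d\mu\leq\frac1n\int\tau_x\,d\mu\leq1.
\]
Since $n\delta_j$ is independent of $n$, we obtain
\begin{equation}\label{moved}
\int P\log|x(e^{i\theta})|^2\,d\mu
\leq\sum_j\int P\chi_j^2\log|x(e^{-\delta_j+i\theta})|^2\,d\mu+1+o(1)
\end{equation}
as $n\to\infty$, uniformly in $x$ and in the eigenvalues. The measures
$P\chi_j^2\,d\mu$ have total mass $1$. So the concavity of the logarithm and
Lemma \ref{lemortho} give
\begin{equation}\label{concave}
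\sum_j\int P\chi_j^2\log\frac{w_j|x(e^{-\delta_j+i\theta})|^2}{P}\,d\mu
\leq\log n+o(1).
\end{equation}
On the support of $\chi_j$ we have $\log w_j\geq\log w-\varepsilon$. Combining
\eqref{PJ}, \eqref{moved} and \eqref{concave}, and then using \eqref{logw} and
\eqref{centropy}, we find that
\begin{align*}
\log|y(r)|^2&\leq\log n+1+\int P\log\frac Pw\,d\mu+\varepsilon+o(1)\\
&=\log\big(c(r)^2n\big)+\varepsilon+o(1).
\end{align*}
By \eqref{Sfunction}, and since $\varepsilon$ is arbitrary,
\begin{equation}\label{limsup}
\limsup_{n\to\infty}S_n(\zeta)/\sqrt n\leq c(r).
\end{equation}

For the lower bound we construct the data of Lemma \ref{lempowers}.

\begin{lemma}\label{lemdesign}
There are $B$ and $Q$ as in Lemma \ref{lempowers} such that $A\leq1+\varepsilon$,
all zeros of $Q$ lie in the closed unit disc, and
\[
\int P\log|Q(e^{i\theta})|^2\,d\mu\geq\log c(r)^2-8\varepsilon.
\]
\end{lemma}

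\begin{proof}
{\it Step 1: a piecewise linear model for $\tau$.}
Divide the circle into $J\geq2$ equal arcs $I_1,\dots,I_J$, numbered so that
the masses $m_j=\int_{I_j}P\,d\mu$ satisfy $m_1\geq\dots\geq m_J$. Put
\[
\ell_j=\frac{Jm_j}j,\qquad t_j=\sum_{i>j}\ell_i.
\]
The intervals $[t_j,t_j+\ell_j]$ have disjoint interiors. Let $\tau_0$ map
$I_j$ affinely and increasingly onto the interval of length
$(1-\varepsilon)\ell_j$ concentric with $[t_j,t_j+\ell_j]$. The closures of
these $J$ images are disjoint, and $\inf\tau_0>0$. Also
\[
\int\tau_0\,d\mu<\frac1J\sum_j(t_j+\ell_j)=\frac1J\sum_ii\ell_i=1.
\]
On $I_j$ we have $2\pi\tau_0'=(1-\varepsilon)J\ell_j$, and so
\[
\int P\log(2\pi\tau_0')\,d\mu
=\log(1-\varepsilon)+\sum_jm_j\log\frac{Jm_j}{j/J}.
\]
The decreasing rearrangement of $P$ with respect to $\mu$ is the function
$s\mapsto P(\pi s)$ on $[0,1]$. Since $P$ is Lipschitz, it follows that
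$Jm_j=P(\pi j/J)+O(1/J)$. Hence the last sum tends, as $J\to\infty$, to
\[
\int_0^1P(\pi s)\log\frac{P(\pi s)}s\,ds=\log c(r)^2.
\]
We fix $J$ so large that
$\int P\log(2\pi\tau_0')\,d\mu\geq\log c(r)^2-3\varepsilon$.

{\it Step 2: smoothing.}
The function $\tau_0$ has a nonzero jump at each of the $J$ endpoints. Let
$E_\eta$ be the open $\eta$-neighbourhood of these points, where $\eta$ is
small. Put $\tau_1=\tau_0$ outside $E_\eta$. Near an endpoint $\theta_*$ define
$\tau_1$ by
\[
\tau_1'(\theta_*+\eta v)=a(v)\big(1+\kappa e^{-1/(1-v^2)}\big)\qquad(|v|<1).
\]
Here $a$ is a smooth positive function, independent of $\eta$, which equals the
left slope of $\tau_0$ for $v\leq-1/2$ and the right slope for $v\geq1/2$. The
real number $\kappa$ is chosen so that $\tau_1$ joins $\tau_0$ at both ends.
As the jump is nonzero, $|\kappa|\asymp1/\eta$.

The function $\tau_1$ is smooth. Near $\theta_*$ its values lie within
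$O(\eta)$ of the interval between the two one-sided limits of $\tau_0$. Thus
$\tau_1>0$ and $\int\tau_1\,d\mu<1$ when $\eta$ is small. Near each $\theta_*$
the derivative $\tau_1'$ has no zero if $\kappa>0$, and two simple zeros if
$\kappa<0$.

The negative part of $\log|\tau_1'|$ has integral $O(\eta)$ over $E_\eta$. This
is clear for $\kappa>0$. For $\kappa<0$, put $s=\log|\kappa|-1/(1-v^2)$. Then
$|1-e^s|<1$ only for $v$ near $\pm1$, where $|ds/dv|\geq1$, and the negative
part of $\log|1-e^s|$ is integrable over $s\in\mathbb R$.

Let $\omega$ be a continuous function with $\varepsilon/2J\leq\omega\leq1$ which
equals $\varepsilon/2J$ on $E_\eta$ and equals $1$ outside $E_{2\eta}$. We can
now fix $\eta$ so small that
\[
\int P\log\big(2\pi|\tau_1'|\omega^2\big)\,d\mu\geq\log c(r)^2-4\varepsilon.
\]
Finally we add a positive constant to $\tau_1$, so that $\int\tau_1\,d\mu=1$.

{\it Step 3: the Blaschke product.}
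The Poisson means $P_\rho*\tau_1$ tend to $\tau_1$ in $C^2$ as $\rho\uparrow1$.
The probability measure $\tau_1\,d\mu$ is a weak limit of averages of finitely
many point masses, and for fixed $\rho$ the Poisson means of these averages
converge in $C^2$. Hence $\tau_1$ is a $C^2$ limit of functions
$\tau=D^{-1}\sum_{i=1}^DP_{a_i}$. If $\tau$ is close enough to $\tau_1$, then:
\begin{itemize}
\item[(i)] $\tau'$ has at most $2J$ zeros, and all of them are simple;
\item[(ii)] $\tau$ is injective on the complement of $E_\eta$;
\item[(iii)] $\int P\log(2\pi|\tau'|\omega^2)\,d\mu\geq\log c(r)^2-5\varepsilon$.
\end{itemize}
For (ii), recall that the complement consists of $J$ closed arcs on which
$\tau_1'>0$, and that their images under $\tau_1$ are disjoint. For (iii), note
that $|\tau'|$ is bounded below by a fixed multiple of the distance to its
zeros, so that the functions $\log|\tau'|$ are uniformly integrable. Fix such a
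$\tau$, and let $B$ be a Blaschke product with zeros $a_1,\dots,a_D$.

{\it Step 4: the polynomial.}
Let $\Pi(\theta)=\prod_s|e^{i\theta}-e^{is}|^2$, where $s$ runs over the zeros
of $\tau'$. The function $2\pi|\tau'|\omega^2/\Pi$ is positive and continuous
away from these zeros, and it tends to infinity at each of them. Its minimum
$V$ with a constant $Y>0$ is therefore positive and continuous on the circle.
By (iii) and monotone convergence we may fix $Y$ so that
$\int P\log(\Pi V)\,d\mu\geq\log c(r)^2-6\varepsilon$. Choose a trigonometric
polynomial $U$ with $e^{-2\varepsilon}V\leq U\leq V$. By the Fej\'er--Riesz
theorem, $\Pi U=|Q(e^{i\theta})|^2$ for a polynomial $Q$ with all its zeros in
the closed disc. This $Q$ has the required logarithmic integral, and it
vanishes at the zeros of $\tau'$. Moreover
\[
|Q(e^{i\theta})|\leq\omega(\theta)\sqrt{2\pi|\tau'(\theta)|}.
\]
By (i) and (ii), an equation $\tau(\theta)=t$ has at most $2J$ solutions, and at
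most one of them lies outside $E_\eta$. Hence
$A\leq1+2J\cdot\varepsilon/2J=1+\varepsilon$.
\end{proof}

Take $B$ and $Q$ from Lemma \ref{lemdesign}. For large $n$, let $N$ be the
largest multiple of $D$ with $N+\deg Q\leq n-1$, so that $N=n+O(1)$. Put
\[
x(z)=\frac{\sqrt N}{1+2\varepsilon}\,z^{n-1-N-\deg Q}\,Q(z)B(z)^{N/D}.
\]
Then $x\in X$, where the eigenvalues are the $\bar a_i$, each repeated $N/D$
times, together with $0$ repeated $n-N$ times. By Lemma \ref{lempowers},
$\|x\|_X\leq1$ for large $n$. The numerator of $x$ has degree exactly $n-1$, and
all its zeros lie in the closed disc. So equality holds in \eqref{PJ}, and
\[
\log|y(r)|^2=\log\frac N{(1+2\varepsilon)^2}
+\int P\log|Q(e^{i\theta})|^2\,d\mu
\geq\log\big(c(r)^2N\big)-12\varepsilon.
\]
By \eqref{Sfunction}, and since $\varepsilon$ is arbitrary,
$\liminf S_n(\zeta)/\sqrt n\geq c(r)$. In view of \eqref{limsup}, the proof of
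Theorem \ref{thmS} is complete.
\qed

\end{document}
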